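# Sharp limits on extracting the rotation axis of a Kerr black hole from its observer-dependent shadow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Zhu argued that the motion of an observer may prevent the rotation axis of a Kerr black hole from being read off its shadow. We determine how accurately the axis can be recovered when the observer's velocity, distance and orientation are unknown. Let the shadow be known with angular error δ, and let s = (a/M) sin θ be small. The position of the axis on the sky is then fixed with error of order δ/s². The sense of rotation is fixed when δ is below a constant times s⁵. Above a larger constant times s⁵, an azimuthal velocity of order s can reverse the inferred sense. Both statements hold for every subextremal spin. For slow rotation, the distance between two shadows modulo aberration is comparable to the difference of three explicit invariants, and cot²θ is fixed with error of order δ/s⁷. The exponents 2, 5 and 7 are optimal.

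## 1 Introduction

Since the work of Synge and Bardeen [1], the shadow has served as a probe of the parameters of a black hole [2]. At finite distance it also depends on the position and velocity of the observer [3]. A change of velocity acts on the celestial sphere by a conformal map [4], which can deform the shadow considerably [5].

Chang and Zhu [6] found that the Kerr shadow appears rotated for an observer moving in the θ direction. They concluded that the rotation axis might not be recoverable, and asked whether some part of the shape is intrinsic to the black hole.

Several uniqueness results bear on this question. Mars, Paganini and Oancea [7] allowed arbitrary velocities and excluded continuous degeneracies of off-axis Kerr–Newman shadows, apart from scaling. Hioki and Miyamoto [8] studied parameter determination at finite distance. Hioki [9] recently proved that, for an observer at infinity with known screen scale, any segment of the Kerr critical curve determines spin and inclination. These uniqueness statements assume exact data. They do not say how accurate a measurement must be, and the problem becomes singular as the shadow approaches a circle.

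In this paper we find the required accuracy in that singular regime. It is reached by slow rotation at any inclination, and by nearly axial viewing at any spin. With s = (a/M) sin θ and shadow error δ, the results are as follows.

| Quantity | Optimal error or threshold | Range |
|---|---|---|
| Position of the axis on the sky | error δ/s² | small s, any subextremal spin |
| Sense of rotation | threshold δ ≍ s⁵ | small s, any subextremal spin |
| (a/M)² | error δ/s⁵ | slow rotation |
| cot²θ | error δ/s⁷ | slow rotation |

The comparison of shadows modulo conformal maps follows Ref. [7]. At infinity, the shadow is known to be an ellipse at second order in spin or inclination [10]. Approximate degeneracies there were discussed in Ref. [11], and a fifth-order expansion was given in Ref. [12]. The new ingredients here are a normal form under the full Lorentz group at finite distance, a sign theorem for its first asymmetric coefficient, and matching upper and lower error bounds.

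Section 2 reviews the shadow and defines the comparison. Section 3 constructs the normal form and controls velocity perturbations. Section 4 proves the limits on extracting the axis. Section 5 gives conclusions and discussions.

## 2 Brief review of the shadow for observers in arbitrary motion

### 2.1 Critical light rays

Set M = 1 and Δ(r) = r² − 2r + a². By equatorial reflection we may take θ ≤ π/2. A configuration is **p** = (s, b, r), where

$$s=a\sin\theta,\qquad b=a^2\cos^2\theta,\qquad \Sigma=r^2+b .$$

Consider a light ray with unit energy, angular momentum L and Carter constant K. Put Z = a² − aL and ζ = Z − b. Use the Carter frame [3], with spatial axes along r, θ and −φ. Up to a common factor, the momentum is

$$N_0=\frac{\Sigma+\zeta}{\sqrt{\Delta(r)}},\quad N_1=\frac{y}{\sqrt{\Delta(r)}},\quad N_2=\pm\sqrt{K-\frac{\zeta^2}{s^2}},\quad N_3=\frac{\zeta}{s},\tag{2.1}$$

where y² = (r² + Z)² − KΔ(r). We label directions by n = (N₁, N₂, N₃)/N₀. The direction (1, 0, 0) is dark.

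The edge of the shadow is a smooth curve, formed by the rays that approach a spherical photon orbit in the past [3, 13]. Let x > r₊ be the radius of that orbit, and write

$$X=x-1,\quad P=X^3+1-a^2,\quad h=P/X^2,\quad S=r+3x,\quad U=(r-x)S .$$

On the edge,

$$Z=\frac{2x\Delta(x)}{X}-x^2,\qquad K=\frac{4x^2\Delta(x)}{X^2},\qquad y=(r-x)\sqrt W,\tag{2.2}$$

$$W=(r+x)^2-4x+\frac{4(1-a^2)x}{X^2}=U+4xh>0 .$$

Since dZ/dx = 2h > 0, we may regard y as an analytic function of ζ. We have dK/dZ = 4x/X and d²K/dZ² = −2/P. Differentiating y² once gives

$$y'=-\frac{r(x+1)+x(x-3)}{X\sqrt W}.$$

A second differentiation, with the identity X²W − [r(x+1) + x(x−3)]² = −4xΔ(r), gives

$$y''=\frac{\Delta(r)\,S}{P\,W^{3/2}}>0 .\tag{2.3}$$

The ratio ζ/√K increases from −∞ to ∞, since its x-derivative is (x² + b)P/(2x²Δ(x)^{3/2}). The edge therefore corresponds to the single interval |ζ| ≤ s√K. As s → 0, this interval shrinks to the point given by

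$$b=\frac{x^2(3-x)}{x+1},\qquad 1+\sqrt2<x\le 3 .\tag{2.4}$$

The ends of the interval are the reference rays k (prograde, ζ < 0) and w (retrograde, ζ > 0) of Ref. [6]. They are the two points of the edge with N₂ = 0. The unordered pair {k, w} fixes the position of the projected axis, and its order gives the sense of rotation.

### 2.2 Comparison of two shadows

Fix a compact set 𝒦 of configurations, defined by a ≤ a₁ < 1 and r₊ + ε ≤ r ≤ 1/ε. Fix also a speed bound 0 < v₀ < 1.

Let 𝒞(**p**) be the shadow in the Carter frame. An *image* of **p** is the shadow seen by an observer with arbitrary orientation and with speed at most v₀ relative to that frame. It has the form Λ𝒞(**p**), with Λ in a compact subset of O⁺(1,3).

Let R₂ and R₃ reverse N₂ and N₃. Since R₂ preserves the shadow and fixes k and w, allowing reflections adds no new images.

The distance d between two shadows is the larger of the Hausdorff distances between their dark regions and between their bright regions. Lorentz transformations in a compact set change d by bounded factors.

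Below, the positive constants c, C, s₀ and a₀ depend only on these compact sets, unless stated otherwise. The symbol ≍ means equality up to such constants.

## 3 A normal form for the shadow of moving observers

### 3.1 Construction

Write (n₂, n₃) = √(1 − n₁²)(cos ψ, sin ψ).

**Proposition 1.** For small s there is a Lorentz transformation 𝒩(**p**), analytic in **p** and commuting with R₂, such that 𝒮(**p**) = 𝒩(**p**)𝒞(**p**) is the region n₁ ≥ f_**p**(ψ), where

$$f_{\mathbf p}=\alpha_2\cos2\psi+\alpha_4\cos4\psi+\alpha_5\sin5\psi+s^6\mathcal R(\psi;\mathbf p).\tag{3.1}$$

The remainder ℛ is analytic and contains only harmonics of order at least six. The coefficients are

$$\alpha_2=-\frac{s^2}{2}\big(F_2+O(s^2)\big),\quad \alpha_4=\frac{s^4}{8}\big(F_4+O(s^2)\big),\quad \alpha_5=\frac{s^5}{16}\big(F_5+O(s^2)\big),\tag{3.2}$$

with F₂ > 0, F₄ and F₅ given by Eq. (3.4). The rays k and w lie at ψ = −π/2 and ψ = π/2.

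We call this frame the *normal frame*.

*Proof.* Put t = sN₃. We use three transformations:

- a boost of rapidity λ in the (01) plane;
- a rotation by sν in the (13) plane;
- a boost of rapidity sμ in the (03) plane.

Their matrices on (N₀, N₁, t) are analytic in s². At s = 0, the last two become the shears N₁ → N₁ + νt and N₀ → N₀ + μt.

After such transformations, the edge satisfies N₁/N₀ = F(t/N₀), where F is analytic in its argument and in (s², b, r, λ, ν, μ). Since t/N₀ = s√(1 − n₁²) sin ψ, the edge is n₁ = G(s sin ψ), with G analytic in the same variables.

The m-th harmonic of G(s sin ψ) is a cosine for even m and a sine for odd m. Its coefficient is sᵐ times an analytic function of s². At s = 0, that function is a nonzero multiple of the Taylor coefficient Gₘ. We require it to vanish for m = 0, 1, 3.

First solve these conditions at s = 0. Expand at ζ = 0:

$$y=y_0+y_1\zeta+y_2Y,\qquad Y=\zeta^2+c_3\zeta^3+c_4\zeta^4+c_5\zeta^5+\cdots .$$

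Choose the radial boost that makes N₁ vanish at ζ = 0, and then use the two shears to adjust the linear terms. This gives

$$\tilde N_0=\sqrt K\,(1-c_3\zeta-eY),\qquad \tilde N_1=\frac{\Sigma y_2}{\Delta(r)\sqrt K}\,Y,\qquad e=\frac{y_0y_2}{K\Delta(r)}=\frac{U}{2KPW},\tag{3.3}$$

with all coefficients evaluated at ζ = 0.

Set u = √K ζ/Ñ₀ and V = √K Y/Ñ₀. Then ζ = u/D and Y = V/D, where D = 1 + c₃u + eV. Hence

$$V=\frac{u^2}{D}+\frac{c_3u^3}{D^2}+\frac{c_4u^4}{D^3}+\frac{c_5u^5}{D^4}+\cdots=u^2+(c_4-c_3^2-e)u^4+(c_5-3c_3c_4+2c_3^3)u^5+\cdots .$$

Thus F(τ) = F₂τ² + F₄τ⁴ + F₅τ⁵ + ⋯, where

$$F_2=\frac{\Sigma S}{2PW^{3/2}},\quad \frac{F_4}{F_2}=K(c_4-c_3^2-e),\quad \frac{F_5}{F_2}=K^{3/2}(c_5-3c_3c_4+2c_3^3).\tag{3.4}$$

Moreover G = F + O(τ⁶), so G₀ = G₁ = G₃ = 0.

Now compose with further small transformations of the three types. The Jacobian of (G₀, G₁, G₃) with respect to (λ, ν, μ) is triangular, with diagonal entries 1, 1 and F₂ up to signs. The implicit function theorem extends the solution to small s, uniformly on 𝒦. Equation (3.2) follows from the top harmonics of sin²ψ, sin⁴ψ and sin⁵ψ. ∎

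### 3.2 The coefficients

By Eq. (2.3), (y″)^{−2/3} is proportional to W(P/S)^{2/3}. Normalize its expansion as 1 + g₁ζ + g₂ζ² + g₃ζ³ + ⋯. The binomial series gives

$$c_3=-\frac{g_1}{2},\qquad c_4-c_3^2=\frac{g_1^2}{16}-\frac{g_2}{4},\qquad c_5-3c_3c_4+2c_3^3=-\frac{3g_3}{20}.$$

The last expression is Monge's classical invariant, which vanishes identically on conics.

At fixed a and r,

$$\frac{d}{d\zeta}=\frac1{2h}\frac{d}{dx},\qquad h_x=3-\frac{2h}{X},\qquad W_x=2S-\frac{4h(x+1)}{X}.$$

Therefore gⱼ = Wⱼ/(2ʲ j! W), where W₀ = W and

$$W_{j+1}=\frac1h\Big(\partial_x+\frac2h-\frac2S\Big)W_j .$$

With q = X/h, the recursion gives

$$W_1=\frac{2U}{h^2}+\frac{16x}{h}-\frac{4(x+1)}{X}-\frac{8x}{S},$$

$$\frac{W_2}{8}=-\frac{U}{h^4}+\frac{U/X-3x}{h^3}+\frac{5+2/X-6x/S}{h^2}+\frac{1/X^2+2/(XS)+5x/S^2}{h},$$

and W₃ = 40ℳ/P², where

$$\begin{aligned}\mathcal M={}&-q^2(1-q)(2q-1)U+Xq(1-q)\big[1-5q+X(4-5q)\big]\\&-\frac{2qX^2[3(1-q)+(4-3q)X]}{S}+\frac{X^3(5qx+3X)}{S^2}-\frac{8xX^4}{S^3}.\end{aligned}\tag{3.5}$$

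Consequently,

$$\frac{F_4}{F_2}=K\Big(\frac{W_1^2}{64W^2}-\frac{W_2}{32W}\Big)-\frac{U}{2PW},\qquad \frac{F_5}{F_2}=-\frac{K^{3/2}\mathcal M}{8WP^2}.\tag{3.6}$$

These expressions are evaluated at a² = b, with x given by Eq. (2.4).

In Eq. (3.1), α₅ is the first coefficient that distinguishes k from w. It has a fixed sign.

**Lemma 2.** F₅ > 0 for every 0 ≤ b < 1 and every exterior radius r.

*Proof.* Equation (2.4) gives √2 < X ≤ 2 and

$$\frac1q-1=\frac{X^2-2}{X^2(X+2)} .$$

Since X²(X+2) − 8(X² − 2) = (2 − X)(8 + 4X − X²) ≥ 0, we have 8/9 ≤ q < 1.

Put ℓ = r − 1 > 0, so that S = ℓ + 3X + 4. Substituting U = W − 4xX/q in Eq. (3.5) gives

$$-\mathcal M=\frac{X^3Q}{S^3}+(1-q)H,\qquad Q=2\ell^2+(4X+11)\ell+2X^2+9X+12,$$

$$H=q^2(2q-1)W-3q^2X^2+3q(1-q)X+\frac{6qX^2+2(3q-1)X^3}{S}+\frac{5xX^3}{S^2}.$$

We have W = ℓ² + 2ℓ(X+2) + X² + 4xX(1−q)/q. Since 4(2q−1) ≥ 2q, it follows that

$$(2q-1)W\ge X^2+2(2q-1)\ell(X+2).$$

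Use also q ≥ q² and 3q − 1 ≥ 2q², and drop positive terms. Then

$$\frac{H}{q^2}\ge 2(2q-1)\ell(X+2)-\frac{2X^2(\ell+x)}{S}\ge-\frac{2xX^2}{S},$$

where the last step uses S > 3X. Since (1 − q)q² ≤ 1/9,

$$-\mathcal M\ge \frac{X^2(9XQ-2xS^2)}{9S^3}.$$

Finally,

$$9XQ-2xS^2=(16X-2)\ell^2+(24X^2+71X-16)\ell+15X^2+28X-32>0 .$$

So ℳ < 0, and Eq. (3.6) gives F₅ > 0. ∎

By compactness, −α₂ ≍ s² and α₅ ≍ s⁵ on 𝒦 for small s.

### 3.3 Perturbations of velocity and orientation

The next lemma shows that a change of observer cannot imitate a change of the coefficients in Eq. (3.1).

**Lemma 3.** Let Λ range over a compact subset of O⁺(1,3). Suppose that **p**, **p**′ ∈ 𝒦, that 0 < s ≤ s₀, and that

$$\delta=d\big(\mathcal S(\mathbf p),\Lambda\mathcal C(\mathbf p')\big)\le cs^2 .$$

Then s′ ≍ s, and

$$\Lambda=\Lambda_1\,\sigma\,\mathcal N(\mathbf p'),\qquad \sigma\in\{1,R_2,R_3,R_2R_3\},\qquad \|\Lambda_1-1\|\le C\delta/s^2 .$$

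The edge of Λ𝒞(**p**′) is the graph of

$$f_{\mathbf p'}(\pm\psi)+T(\psi)+O(\delta s^2+\delta^2/s^2).\tag{3.7}$$

Here T is a trigonometric polynomial of degree at most three, with sup|T| ≤ Cδ. The lower sign occurs when σ reverses N₃.

*Proof.* We use one elementary fact. For two regions bounded by graphs f and g of C¹ size O(s²), the distance is d = (1 + O(s²)) sup|f − g|.

*Step 1: Λ₁ is close to the identity.* Take a sequence with s → 0 and δ/s² → 0. Pass to a subsequence on which **p**′ and Λ converge. The limiting shadow of **p**′ is a circular cap.

If the limiting s′ were positive, its edge would be an R₂-invariant circle not contained in N₂ = 0. This would give a linear relation among N₀, N₁ and N₃, contradicting Eq. (2.3). Hence s′ → 0.

Put m = max(s², s′²). The transformation Λ𝒩(**p**′)⁻¹ moves the hemisphere n₁ ≥ 0 by O(m). It therefore equals e^ξΛ₀, where Λ₀ lies in a bounded subset of the stabilizer O⁺(1,2) of that hemisphere. The element ξ = O(m) is a combination of the (01), (12) and (13) generators.

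Up to errors O(m²), these two factors act on graphs as follows. The factor e^ξ adds a trigonometric polynomial ξ̂ of degree at most one, and ξ ↦ ξ̂ is a linear isomorphism. The factor Λ₀ induces a Möbius map γ of the equator and, being conformal, acts by

$$(\gamma\cdot f)(\gamma(\psi))=|\gamma'(\psi)|\,f(\psi).$$

Divide the two graph functions by m and take a subsequential limit. We obtain

$$\kappa\cos2\psi=\kappa'\,\gamma\cdot\cos2\psi+(\text{degree}\le1),$$

where κ, κ′ ≤ 0 are not both zero.

In the variable z = e^{iψ}, polynomials of degree at most one correspond to vector fields that are holomorphic on the Riemann sphere. The field cos 2ψ ∂_ψ has poles exactly at 0 and ∞. Hence κ and κ′ are both nonzero, and γ preserves {0, ∞}.

So γ is a rotation or reflection of the circle. Comparing coefficients gives κ = κ′, γ(ψ) ∈ {±ψ, π ± ψ}, and ξ/m → 0.

Thus s′ ≍ s. By taking s₀ and c small, we can write Λ₁ = exp(s²ξ) exp χ, with χ ∈ so(1,2) and with the rescaled pair (ξ, χ) in any prescribed neighborhood of zero.

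*Step 2: the quantitative bound.* The graph function of Λ₁σ𝒮(**p**′), divided by s², is

$$\hat\xi+s^{-2}\alpha_2'\;e^{\chi}\!\cdot\cos2\psi+O(s^2).\tag{3.8}$$

By analyticity, the same error bound holds for its first two derivatives in (ξ, χ).

A generator χ is a vector field v(ψ)∂_ψ, acting by f ↦ v′f − vf′. For v = 1, cos ψ and sin ψ, it sends cos 2ψ respectively to

$$2\sin2\psi,\qquad \tfrac12\sin3\psi+\tfrac32\sin\psi,\qquad -\tfrac12\cos3\psi+\tfrac32\cos\psi .$$

Project Eq. (3.8) onto the six harmonics 1, cos ψ, sin ψ, sin 2ψ, cos 3ψ and sin 3ψ. By Eq. (3.1), the projection vanishes exactly at (ξ, χ) = 0. Its differential there is uniformly invertible, and its second derivatives are bounded.

The same six harmonics of f_**p** vanish. Hence |ξ| + |χ| ≤ Cδ/s². Taylor expansion at the origin now gives Eq. (3.7). ∎

## 4 Influence of the observer's motion on extracting the rotation axis

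### 4.1 Position of the axis and sense of rotation

**Theorem 1.** Let **p** ∈ 𝒦 have 0 < s ≤ s₀. Suppose that an image of **p** and an image of any **p**′ ∈ 𝒦 are at distance δ.

**(a)** If δ ≤ cs², the unordered pairs {k, w} and {k′, w′} agree to within Cδ/s². This rate is optimal.

**(b)** If δ ≤ cs⁵, the ordered pairs agree to within the same error. In particular, the sense of rotation is determined.

**(c)** The exponent in (b) is optimal. In the normal frame of **p**, let δ_rev be the infimum of the distance to Kerr shadows Λ𝒞(**p**′) of reversed sense, meaning that k′ is nearer to w than to k. Here Λ ranges over a compact set containing the transformations R₃𝒩(**p**). Then

$$(1-Cs)\,\alpha_5\le\delta_{\rm rev}\le(2+Cs)\,\alpha_5 .\tag{4.1}$$

If only **p**′ = **p** is allowed, the infimum is (2 + O(s))α₅.

*Proof.* Pass to the normal frame of **p** and apply Lemma 3.

By Eq. (3.7), f_**p**(ψ) and f_**p**′(±ψ) differ by O(δ). The map σ preserves the pair ψ = ±π/2, and Λ₁ moves points by O(δ/s²). This proves the bound in (a).

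For optimality, rotate the normal frame about the n₁ axis through a small angle χ. The shadow moves by at most Cs²χ, whereas k and w move by an amount comparable to χ.

For (b) and (c), suppose that σ reverses N₃ and δ = O(s⁵). By Eq. (3.7), the two graph functions differ by

$$(\alpha_5+\alpha_5')\sin5\psi+(\text{degree}\le4)+O(s^6).$$

Consider the functional

$$\mathcal L(f)=\frac1{10}\sum_{j=0}^{9}(-1)^jf\Big(\frac{\pi}{10}+\frac{j\pi}{5}\Big).$$

It has norm one, annihilates polynomials of degree at most four, and satisfies ℒ(sin 5ψ) = 1. Therefore

$$(1+O(s^2))\,\delta\ge\alpha_5+\alpha_5'-O(s^6).$$

Both coefficients are positive by Lemma 2, and α₅ ≍ s⁵. This proves (b) and the lower bounds in (c).

For the upper bound take R₃𝒮(**p**). Its graph differs from f_**p** by 2α₅ sin 5ψ + O(s⁶) in absolute value. ∎

The reversal requires only a small change of velocity. Since R₃ commutes with radial boosts, 𝒩⁻¹R₃𝒩 = R₃ + O(s).

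We can also identify an observer for whom this reversal is an ordinary mirror reflection. The four-velocity must lie in the hyperplane Ñ₃ = 0. Reading Eq. (3.3) homogeneously, the normal to that hyperplane has Y = 0 and (energy, ζ) = (c₃, 1) at leading order. By Eq. (2.1),

$$\frac{N_0}{N_3}=\frac{s(1+\Sigma c_3)}{\sqrt{\Delta(r)}}+O(s^3)$$

for this normal. The required observer therefore moves in the +φ direction, relative to the Carter frame, with velocity

$$v=\frac{s}{\sqrt{\Delta(r)}}\Big(\frac{\Sigma W_1}{4W}-1\Big)+O(s^3).\tag{4.2}$$

For this observer the shadow has two perpendicular mirror axes, up to O(s⁵). For slow rotation at r = 9, the leading values are v ≈ 0.91s, |α₂| ≈ 0.026s² and 2α₅ ≈ 9.3 × 10⁻⁵s⁵.

### 4.2 Dependence of the invariants on the parameters

Define

$$\mathcal A=F_4/F_2^2,\qquad \mathcal B=F_5/F_2^{5/2}.$$

These are functions of (b, r). We use the equivalent coordinates x and ρ = r/x. By Eq. (2.4), b = 0 corresponds to x = 3, where db/dx = −9/4.

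**Lemma 4.** At b = 0, the function ℬ is strictly decreasing in r, and the Jacobian of (𝒜, ℬ) is nonzero for every r > 2. The derivative ∂_r𝒜 vanishes at exactly one radius r_*, which satisfies 30 < r_* < 33.

*Proof.* Along Eq. (2.4),

$$h=\frac{x(x^2-3)}{x^2-1},\qquad K=\frac{8x^3}{x^2-1},\qquad W=(r+x)^2-\frac{8x^2}{x^2-1}.$$

Put ρ₂ = ρ + 2, ρ₃ = ρ + 3 and u = (ρ − 1)ρ₃. In this proof, ∂ₓ is taken along Eq. (2.4) at fixed ρ. At x = 3, the formulas of Section 3.2 give:

| Quantity | Value | ∂ₓ of the quantity |
|---|---|---|
| h | 9/4 | 21/16 |
| P | 9 | 57/4 |
| K | 27 | 27/4 |
| q | 8/9 | −2/27 |
| Σ/x² | ρ² | −1/4 |
| W/x² | ρρ₂ | 3/4 |
| W₁ | 32u/9 + 40/3 − 8/ρ₃ | −16u/9 − 10/3 |
| x²W₂/8 | 32u/81 + 41/9 − 28/(3ρ₃) + 20/(3ρ₃²) | −8u/81 − 65/36 + 13/(3ρ₃) − 5/(3ρ₃²) |
| −ℳ | 16ρΠ₁/(729ρ₃³) | 1312u/2187 + 580/729 + 80/(9ρ₃) − 1616/(81ρ₃²) + 512/(27ρ₃³) |

Substitution in Eqs. (3.4) and (3.6) yields

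$$F_2=\frac{\sqrt\rho\,\rho_3}{18\rho_2^{3/2}},\qquad \frac{F_4}{F_2}=-\frac{\Pi_2}{972\,\rho\rho_2^2\rho_3^2},\qquad \frac{F_5}{F_2}=\frac{2\sqrt3\,\Pi_1}{6561\,\rho_2\rho_3^3},\tag{4.3}$$

and

$$\partial_\rho\log\mathcal B=-\frac{9\Pi_3}{2\rho\rho_2\rho_3\Pi_1},\qquad \partial_\rho\mathcal A=-\frac{\Pi_4}{18\rho^{5/2}\rho_2^{3/2}\rho_3^4},$$

$$\partial_x\log\mathcal B=\frac{3\Pi_5}{16\rho^2\rho_2\Pi_1},\qquad \partial_x\mathcal A=-\frac{\Pi_6}{432\rho^{7/2}\rho_2^{3/2}\rho_3^3}.$$

The polynomials are

$$\begin{aligned}
\Pi_1&=28\rho^4+308\rho^3+1215\rho^2+2187\rho+1458,\\
\Pi_2&=22\rho^5+220\rho^4+829\rho^3+972\rho^2-729\rho-1458,\\
\Pi_3&=8\rho^4+264\rho^3+1215\rho^2+2187\rho+1458,\\
\Pi_4&=-32\rho^5+128\rho^4+1839\rho^3+5832\rho^2+8019\rho+4374,\\
\Pi_5&=-16\rho^7-208\rho^6-860\rho^5-4\rho^4+8981\rho^3+25029\rho^2+24786\rho+5832,\\
\Pi_6&=320\rho^8+3840\rho^7+18272\rho^6+43072\rho^5+51627\rho^4+27832\rho^3+243\rho^2-10206\rho-5832 .
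\end{aligned}$$

Since Π₁ and Π₃ are positive, ℬ is strictly decreasing. By Descartes' rule, Π₄ has exactly one positive zero, and Π₄(10) > 0 > Π₄(11).

Finally,

$$\partial_x\mathcal A\;\partial_\rho\log\mathcal B-\partial_\rho\mathcal A\;\partial_x\log\mathcal B=\frac{\Pi_3\Pi_6+\Pi_4\Pi_5}{96\rho^{9/2}\rho_2^{5/2}\rho_3^4\Pi_1}.$$

The numerator equals 12ρ₂ρ₃ times

$$\begin{aligned}&256\rho^{10}+8704\rho^9+81628\rho^8+368640\rho^7+970227\rho^6+1714698\rho^5\\&\quad+2439531\rho^4+3106107\rho^3+2998377\rho^2+1574640\rho+236196,\end{aligned}$$

which is positive. ∎

As ρ → ∞, Eq. (4.3) gives the leading values

$$\alpha_2=-\frac{s^2}{36},\qquad \alpha_4=-\frac{11s^4}{69984},\qquad \alpha_5=\frac{7\sqrt3\,s^5}{236196}.$$

As an independent check, the same values follow from the expansion at infinity in Ref. [12], Eq. (54), after its third harmonic is removed by a Möbius map.

### 4.3 Inclination and spin magnitude

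Put

$$\mathcal D(\mathbf p,\mathbf p')=|\alpha_2-\alpha_2'|+|\alpha_4-\alpha_4'|+|\alpha_5-\alpha_5'| .$$

**Theorem 2.** Let **p**, **p**′ ∈ 𝒦 have a, a′ ≤ a₀ and s > 0.

**(a)** Any two images of **p** and **p**′ are at distance δ ≥ c𝒟. Conversely, d(𝒮(**p**), 𝒮(**p**′)) ≤ C𝒟.

**(b)** If two such images are at distance δ ≤ cs², then

$$|a^2-a'^2|+|r-r'|\le \frac{C\delta}{s^5},\qquad |\cot^2\theta-\cot^2\theta'|\le\frac{C\delta}{s^7}.\tag{4.4}$$

**(c)** The exponents for a² and cot²θ are optimal. Fix r ≠ r_* and two inclinations θ, θ′ ∈ (0, π/2]. For all sufficiently small a, there are

$$a'=a\,\frac{\sin\theta}{\sin\theta'}\,\big(1+O(a^2)\big),\qquad r'=r+O(a^2),$$

such that

$$d\big(\mathcal S(\mathbf p),\mathcal S(\mathbf p')\big)\le Cs^7\,|\cot^2\theta-\cot^2\theta'| .$$

The two normal frames differ by O(a²). In this part the constants may also depend on r, θ and θ′.

*Proof.* Define

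$$\eta=\sqrt{-2\alpha_2},\qquad A=\frac{8\alpha_4}{\eta^4},\qquad B=\frac{16\alpha_5}{\eta^5}.$$

By Proposition 1, these extend analytically through s = 0, with

$$\eta=s\sqrt{F_2}+O(s^3),\qquad A=\mathcal A+O(s^2),\qquad B=\mathcal B+O(s^2).$$

By Lemma 4, the map (s, b, r) ↦ (η, A, B) is injective on the compact segment s = b = 0 and has invertible differential there. It is therefore bi-Lipschitz on a neighborhood of that segment. Choose a₀ so that all configurations under consideration lie in this neighborhood.

Suppose first that η and η′ differ by at most a factor of two. Then

$$\mathcal D\asymp\eta|\eta-\eta'|+\eta^4|A-A'|+\eta^5|B-B'| .\tag{4.5}$$

The remainder in Eq. (3.1) is η⁶ times a Lipschitz function of (η, A, B), so the two remainders differ by at most C𝒟. If η and η′ differ by a larger factor, then 𝒟 ≍ max(η², η′²), and the same conclusion holds. This proves the upper bound in (a).

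For the lower bound, label the configurations so that s ≥ s′. If δ > cs², the claim follows from 𝒟 ≤ Cs². Otherwise, take Fourier coefficients in Eq. (3.7):

$$|\alpha_2-\alpha_2'|+|\alpha_4-\alpha_4'|+|\alpha_5\mp\alpha_5'|\le C\delta .$$

By Lemma 2, either sign implies 𝒟 ≤ Cδ. This proves (a).

For (b), we have η ≍ η′ ≍ s by Lemma 3, so Eq. (4.5) applies. Together with the bi-Lipschitz property, it gives

$$|b-b'|+|r-r'|\le C\delta/s^5 .$$

Since s/η is a Lipschitz function of (η, A, B), it also gives |s − s′| ≤ Cδ/s⁴. Equation (4.4) follows from a² = b + s² and cot²θ = b/s².

For (c), the condition r ≠ r_* makes (η, A, b) local coordinates. Hold η and A fixed and vary b to b′. Along this curve,

$$r'=r+O(b'-b),\qquad s'=s\big(1+O(b'-b)\big),\qquad \frac{d(b'/s'^2)}{db'}=\frac{1+O(b')}{s'^2}.$$

The curve therefore reaches inclination θ′ with

$$|b'-b|\asymp s^2|\cot^2\theta-\cot^2\theta'| .$$

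Only α₅ changes in 𝒟, so 𝒟 ≤ Cs⁵|b′ − b|. The upper bound in (a) gives the stated estimate. Along the same curve |a² − a′²| ≍ |b − b′|, which proves optimality for a². The statement about the frames follows from the analyticity of 𝒩. ∎

The proof of (a) and (b) also works at higher spin, for small s and locally near any (b, r) where the Jacobian of (𝒜, ℬ) is nonzero. By Lemma 4, the exceptional points form a proper analytic subset.

## 5 Conclusions and discussions

We have turned the question raised by Chang and Zhu [6] into sharp error bounds for nearly circular shadows. The coefficients α₂, α₄ and α₅ describe a part of the shape that does not depend on the observer's motion. For slow rotation, they control the entire distance between shadows modulo aberration.

The apparent rotation seen by an observer moving in the θ direction does not prevent recovery of the axis. For every allowed velocity, the reference rays are located with error O(δ/s²).

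A much stronger obstruction comes from azimuthal motion. The velocity in Eq. (4.2) removes the prograde–retrograde asymmetry through fourth order. The sense of rotation survives at fifth order, with the same sign for every subextremal spin and every exterior radius. For slow rotation, the inclination can be hidden until seventh order.

These results have three limitations.

1. They are asymptotic in s. The ranges s₀ and a₀ are not evaluated numerically.
2. Theorem 2 is global in the inclination and distance only for slow rotation. We have not determined the exceptional set at higher spin.
3. The constants depend on the allowed distances and speeds. For slow rotation at large r, Eq. (4.2) gives v ≈ 8sr/81, valid while this is small. The degeneracy is therefore a finite-distance effect, and the Earth's orbital velocity is far too small to produce it for Sgr A* at any appreciable s.
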